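\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\pol}{\mathcal{S}}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tV}{\tilde{V}}

\begin{document}

\title{A Short Proof of the Approximation Scheme for\\ Stochastically Departing Customers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of \citet{Cygan13}, a server attends to one of $n$ waiting customers per stage, while each of the others abandons independently, at an individual rate. \citet{Segev25} proved that a $1-\eps$ fraction of the optimal adaptive reward is attained by a policy that can be computed deterministically in $n^{O_\eps(\log^2 n)}$ time. Most of his proof goes into showing that the departure probabilities may be rounded, which is done by coupling two processes that run on different clocks.

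We give a short and self-contained proof of the same theorem. Its main step averages the value function of the rounded instance over random subsets of the waiting customers. After a slight rescaling, this average satisfies the Bellman inequalities of the original instance, and hence bounds its optimum from above. The argument does not simulate one process inside another, and it needs no separate policy for very patient or very impatient customers.
\end{abstract}

\tableofcontents

\section{Introduction}

A server facing impatient customers has to weigh how much each of them is worth against how soon that customer is likely to leave. The model of \citet{Cygan13} isolates this tradeoff: nobody arrives, every service takes one stage, and abandonments are independent and memoryless. Even so, the natural dynamic program has one state for each subset of customers. \citet{Segev25} showed that quasi-polynomially many states suffice to come arbitrarily close to the optimum. The purpose of this paper is to give a much simpler proof of his result.

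Section~\ref{subsec:model} defines the model, and Section~\ref{subsec:known} recalls what is known about it. Section~\ref{subsec:contrib} states the theorem and explains what is new in its proof. Section~\ref{subsec:related} discusses neighboring work and the origins of our tools.

\subsection{Model description} \label{subsec:model}

\paragraph{Instances and dynamics.} Customer $i \in [n]$ has a reward $r_i \geq 0$ and a departure probability $p_i \in [0,1]$. We mostly work with the survival probabilities $q_i = 1 - p_i$, and denote the instance by $(r,q)$. Initially, everyone is waiting. If the set of waiting customers in stage $t$ is $A \neq \emptyset$, an adaptive policy $\pol$ serves some $i = \pol(t,A) \in A$ and earns $r_i$. Each customer $j$ in $A - i = A \setminus \{i\}$ then stays for the next stage with probability $q_j$, independently of everything else.

\paragraph{Thinning.} For $x \in [0,1]^n$, let $A_x$ be the random subset of $A$ that retains each $i \in A$ independently with probability $x_i$. For a function $f : 2^{[n]} \to \mathbb{R}$, put
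\[ T_x f(A) ~=~ \ex{ f(A_x) } . \]
Products, powers, and inequalities of vectors are taken coordinatewise. The operator $T_x$ is linear, and $T_x T_y = T_{xy}$, since thinning twice multiplies the retention probabilities.

\paragraph{Objective.} The expected reward of $\pol$ from stage $t$ onward is given by $\rev_\pol(t,\emptyset) = 0$ and
\begin{equation} \label{eq:policy}
\rev_\pol(t,A) ~=~ r_i + \ex{ \rev_\pol(t+1, (A-i)_q) }, \qquad \text{where } i = \pol(t,A).
\end{equation}
We wish to maximize $\rev(\pol) = \rev_\pol(1,[n])$. The optimum is $V([n])$, where the value function $V$ is defined by $V(\emptyset) = 0$ and the Bellman equation
\begin{equation} \label{eq:bellman}
V(A) ~=~ \max_{i \in A} \left\{ r_i + T_q V(A-i) \right\} .
\end{equation}
Leaving aside trivial instances, we assume that $n \geq 2$ and, after scaling, that $\max_i r_i = 1$.

\subsection{Known results and open questions} \label{subsec:known}

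\paragraph{Approximation guarantees.} By rounding a linear relaxation, \citet{Cygan13} obtained a $0.709$-approximation of the adaptive optimum in polynomial time. They also showed that this relaxation has a constant gap. The quasi-polynomial-time approximation scheme of \citet{Segev25} takes another route. It rounds the rewards and the probabilities to logarithmically many values each, and then solves a dynamic program that counts the waiting customers of each type.

\paragraph{The existing proof.} As far as we know, Segev's analysis is the only proof of this result in the literature. In the numbering of its arXiv version, it has three main parts.
\begin{enumerate}
\item Customers whose departure probability is close to $0$ or $1$ are set aside, by proving that there is a near-optimal ``class-ordered'' policy (Section~2.1 and Appendices~A.1--A.2).
\item For the other customers, a process with probabilities rounded up is coupled with one in which they are rounded down. The coupling uses a change of clock around randomly shifted ``milestone'' stages, along with three families of auxiliary random variables. One then verifies that it has the right marginals, that it does not look into the future, and that a customer served in one process is likely to be present in the other (Section~3).
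\item A policy for the rounded instance is carried back to the original one by simulating additional departures (Appendix~A.6).
\end{enumerate}

\paragraph{Motivating question.} The difficulty behind the second part is that rounding errors compound. Multiplying a survival probability by $1-\delta$ multiplies the chance of lasting $t$ stages by $(1-\delta)^t$, and $t$ may be of order $n$. We ask whether this effect can be controlled one stage at a time, directly from equation~\eqref{eq:bellman}.

\subsection{Contributions and techniques} \label{subsec:contrib}

We answer this question positively, and obtain a new proof of the following theorem. Here, $O_\eps(\cdot)$ hides a factor polynomial in $1/\eps$.

\begin{theorem}[\citealp{Segev25}] \label{thm:main}
Let $\eps \in (0,1)$. An adaptive policy $\pol$ with $\rev(\pol) \geq (1-\eps) \cdot V([n])$ can be computed deterministically in $n^{O_\eps(\log^2 n)}$ time.
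\end{theorem}

The exponent we obtain is $O(\eps^{-3} \log^2 (n/\eps))$, as in the original proof. Our policy is simply an optimal policy of the rounded instance, run without modification. In particular, it is deterministic and depends only on the current set of waiting customers.

\paragraph{Main technical ideas.} To show that rounding loses little, we bound the original optimum from above, by exhibiting a function that satisfies~\eqref{eq:bellman} with ``$\geq$'' in place of ``$=$''. Let $k \approx 4/\eps$. Up to tiny additive errors, our rounding amounts to one extra thinning $T_\theta$ per stage, which is so mild that $k$ repetitions of it do less harm than a single round of true departures. Let $F$ be the rounded value function, slightly inflated, and consider
\[ F, \quad T_\theta F, \quad T_{\theta^2} F, \quad \ldots, \quad T_{\theta^k} F . \]
Each of the first $k$ functions nearly satisfies the \emph{original} Bellman inequalities, provided that its successor is used as the continuation value. The last one satisfies them with no reward, and with the first as the continuation value. Summing around this cycle leaves the same function on both sides, with only about one reward in $k$ missing. This computation, Lemma~\ref{lem:average}, replaces the second part of the existing proof. The first part is replaced by a small additive correction to the value function, and the third by a one-line induction.

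\paragraph{What is inherited.} The algorithmic plan of rounding and then counting is Segev's. So is the insight that a precision of order $\eps^2$ is enough, because the error accumulated over about $1/\eps$ stages can be paid for by giving up one service. Our cycle of inequalities is a value-function counterpart of his milestones and random shift, and inequality~\eqref{eq:bernoulli} below plays the role of his Lemmas~2.4 and~2.5. What is new is the averaged function, which lets us use this insight without constructing the coupling. No result of his paper is assumed here.

\subsection{Related work} \label{subsec:related}

\paragraph{Neighboring models.} \citet{Xu24} allow random service times and general patience distributions, and give a constant-factor approximation based on linear programming. \citet{Akchen26} follow Segev's framework of rounding and coupling to obtain a quasi-polynomial-time scheme for recommending congested services.

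\paragraph{Bellman inequalities.} It is classical that every solution of the Bellman inequalities dominates the value function; see, e.g., \citet{Puterman94}. Our use of an average is similar in spirit to a method of \citet{Krylov00}, developed further by \citet{Barles02}. They bound the error of numerical schemes for Hamilton--Jacobi--Bellman equations by averaging translates of the solution of a perturbed equation, relying on the fact that Bellman inequalities survive convex combinations.

\section{Technical Overview} \label{sec:overview}

Section~\ref{subsec:prelim} records some elementary facts, and Section~\ref{subsec:round} defines the rounded instance. Section~\ref{subsec:bounds} states the two bounds that relate it to the original one, from which Section~\ref{subsec:alg} derives Theorem~\ref{thm:main}. The main bound is proved in Section~\ref{sec:preserve}, and three routine verifications are given in Appendix~\ref{app:proofs}.

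\subsection{Preliminary step: Monotonicity and supersolutions} \label{subsec:prelim}

Call a set function $f$ \emph{monotone} if $0 \leq f(A) \leq f(B)$ whenever $A \subseteq B$. A \emph{supersolution} for the instance $(r,q)$ is a monotone function $F$ such that
\[ F(A) ~\geq~ r_i + T_q F(A-i) \qquad \text{for all } A \subseteq [n] \text{ and } i \in A . \]
The next lemma is proved in Appendix~\ref{app:basic}.

\begin{lemma} \label{lem:basic}
\begin{enumerate}
\item[(a)] If $f$ is monotone, then so is $T_x f$, and for all $x, y \in [0,1]^n$ and $A \subseteq [n]$,
\[ T_x f(A) - T_y f(A) ~\leq~ f([n]) \cdot \sum_{i \in A} \max\{x_i - y_i, 0\} . \]
In particular, $T_x f \leq T_y f \leq f$ whenever $x \leq y$.
\item[(b)] The value function of any instance is monotone, and is bounded from above by every supersolution for that instance.
\end{enumerate}
\end{lemma}

\subsection{Rounding rewards and probabilities} \label{subsec:round}

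\paragraph{The grid.} Fix $k = \lceil 4/\eps \rceil$ and $\eta = \frac{1}{kn^2}$. We round on a grid whose points have geometrically spaced odds, so that it is fine near both $0$ and $1$. For $\delta \in (0,1)$, let $J$ be the least integer with $(1+\delta)^J \geq 1/\eta$, and set
\[ \Gamma_\delta ~=~ \{0,1\} \cup \{ g_{-J}, \ldots, g_J \}, \qquad \text{where } g_j = \frac{1}{1 + (1+\delta)^j} . \]
This grid has $O(\frac{1}{\delta} \log \frac{n}{\eps})$ points. Let $\lfloor x \rfloor_\delta$ be the largest of them that does not exceed $x$. The following estimate is checked in Appendix~\ref{app:grid}.

\begin{lemma} \label{lem:grid}
For every $x \in [0,1]$, we have $\lfloor x \rfloor_\delta \geq x \cdot (1 - \delta(1-x)) - \eta$.
\end{lemma}

\paragraph{The rounded instance.} Put $\tilde r_i = \lfloor r_i \rfloor_{1/k}$ and $\tilde q_i = \lfloor q_i \rfloor_{1/k^2}$, and let $\tV$ be the value function of $(\tilde r, \tilde q)$. By Lemma~\ref{lem:grid},
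\begin{equation} \label{eq:rounding}
\Big(1 - \frac1k\Big) r_i - \eta ~\leq~ \tilde r_i ~\leq~ r_i
\quad \text{and} \quad
q_i \theta_i - \eta ~\leq~ \tilde q_i ~\leq~ q_i ,
\qquad \text{where } \theta_i = 1 - \frac{p_i}{k^2} .
\end{equation}
Since $1$ is a grid point, the largest reward is unchanged, and therefore $\tV([n]) \geq 1$.

\subsection{Reward preservation bounds} \label{subsec:bounds}

The first bound, proved in Section~\ref{sec:preserve}, says that rounding hardly lowers the optimum.

\begin{theorem} \label{thm:hard}
$\tV([n]) \geq (1-\eps) \cdot V([n])$.
\end{theorem}

The second, proved in Appendix~\ref{app:easy}, says that an optimal policy of the rounded instance can only do better when it faces the true rewards and probabilities.

\begin{theorem} \label{thm:easy}
Suppose that, in every state $(t,A)$ with $A \neq \emptyset$, the policy $\pol$ serves a customer $i \in A$ maximizing $\tilde r_i + T_{\tilde q} \tV(A-i)$. Then its reward in the original instance is $\rev(\pol) \geq \tV([n])$.
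\end{theorem}

\subsection{Algorithmic consequences: Proof of Theorem~\ref{thm:main}} \label{subsec:alg}

By these two bounds, any policy as in Theorem~\ref{thm:easy} earns at least $(1-\eps) \cdot V([n])$. It remains to compute one, which we do with the dynamic program of \citet{Segev25}.

\paragraph{States and recursion.} Call $(\tilde r_i, \tilde q_i)$ the type of customer $i$. The number of types is at most
\[ K ~=~ |\Gamma_{1/k}| \cdot |\Gamma_{1/k^2}| ~=~ O\big(\eps^{-3} \log^2(n/\eps)\big) ~=~ O_\eps(\log^2 n) . \]
Customers of the same type are interchangeable in the rounded instance. Hence $\tV(A)$ depends only on the vector $N$ that counts the members of $A$ of each type. Indexing the rounded parameters by types, the Bellman equation becomes $\tV(0) = 0$ and
\[ \tV(N) ~=~ \max_{c \,:\, N_c \geq 1} \left\{ \tilde r_c + \ex{ \tV(N^{(c)}) } \right\} , \]
where $N^{(c)}$ has independent coordinates $N^{(c)}_d \sim \mathrm{Binomial}(N_d - \mathbf{1}[d=c], \tilde q_d)$. We solve this recursion in increasing order of $\sum_c N_c$, and store a maximizing type for each $N$. Given $A$, our policy looks up the stored type and serves the lowest-indexed member of $A$ of that type.

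\paragraph{Running time.} There are at most $(n+1)^K$ count vectors, and each expectation is an explicit sum over such vectors. Thus $n^{O(K)}$ arithmetic operations suffice. These can be carried out exactly. Indeed, the rounded parameters have a common denominator $D$ with $\poly(n,1/\eps)$ bits, and by induction on $|A|$, the value $\tV(A) \in [0,n]$ is an integer multiple of $D^{-|A|^2}$. \qed

\section{Reward Preservation of the Rounded Instance} \label{sec:preserve}

We now prove Theorem~\ref{thm:hard}. Section~\ref{subsec:average} deals with the factors $\theta_i$ in~\eqref{eq:rounding}, whose effect compounds over time. Section~\ref{subsec:conclude} absorbs the remaining errors.

\subsection{Averaging over thinnings} \label{subsec:average}

\begin{lemma} \label{lem:average}
If $F$ is a supersolution for $(r, q\theta)$, then the value function $V$ of $(r,q)$ satisfies $V \leq \frac{k+1}{k-1} \cdot F$.
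\end{lemma}

\begin{proof}
For $0 \leq j \leq k$, let $F_j = T_{\theta^j} F$, so that $F_0 = F$. By Lemma~\ref{lem:basic}(a), each $F_j$ is monotone and at most $F$. By Lemma~\ref{lem:basic}(b), it is therefore enough to show that
\[ G ~=~ \frac{F_0 + F_1 + \cdots + F_k}{k-1} \]
is a supersolution for $(r,q)$. Fix $A \subseteq [n]$ and $i \in A$. Bernoulli's inequality gives
\begin{equation} \label{eq:bernoulli}
\theta_\ell^{\,j} ~\geq~ 1 - \frac{p_\ell}{k} ~\geq~ \max\Big\{ 1 - \frac1k, \; q_\ell \Big\} \qquad \text{for all } \ell \in [n] \text{ and } 0 \leq j \leq k .
\end{equation}

Every set $B$ satisfies
\[ F(B) ~\geq~ r_i \cdot \mathbf{1}[i \in B] + T_{q\theta} F(B-i) . \]
For $i \in B$ this is our hypothesis, and for $i \notin B$ it is the inequality $F \geq T_{q\theta} F$ of Lemma~\ref{lem:basic}(a). Take expectations with $B = A_{\theta^j}$. This set contains $i$ with probability $\theta_i^j \geq 1 - \frac1k$, and $B - i$ is distributed as $(A-i)_{\theta^j}$. Since $T_{\theta^j} T_{q\theta} F = T_q F_{j+1}$, we get
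\begin{equation} \label{eq:step}
F_j(A) ~\geq~ \Big(1 - \frac1k\Big) r_i + T_q F_{j+1}(A-i) \qquad \text{for } j = 0, \ldots, k-1 .
\end{equation}
To close the cycle, recall from~\eqref{eq:bernoulli} that $\theta^k \geq q$. Hence, by Lemma~\ref{lem:basic}(a),
\begin{equation} \label{eq:close}
F_k(A) ~\geq~ T_{\theta^k} F(A-i) ~\geq~ T_q F_0(A-i) .
\end{equation}
Adding the $k+1$ inequalities in~\eqref{eq:step} and~\eqref{eq:close}, and dividing by $k-1$, yields $G(A) \geq r_i + T_q G(A-i)$.
\end{proof}

\subsection{Concluding Theorem~\ref{thm:hard}} \label{subsec:conclude}

Write $M = \tV([n])$, and recall that $M \geq 1$ and that $\tV$ is monotone. For every $A$ and $i \in A$, the Bellman equation of the rounded instance, the bounds~\eqref{eq:rounding}, and Lemma~\ref{lem:basic}(a) give
\begin{align*}
\tV(A) ~&\geq~ \tilde r_i + T_{\tilde q} \tV(A-i) \\
&\geq~ \Big(1 - \frac1k\Big) r_i - \eta + T_{q\theta} \tV(A-i) - (n-1) \eta M \\
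&\geq~ \Big(1 - \frac1k\Big) r_i + T_{q\theta} \tV(A-i) - n \eta M .
\end{align*}
We cancel the last term by crediting $n \eta M$ to each waiting customer. That is, consider the monotone function
\[ F(A) ~=~ \frac{k}{k-1} \cdot \left( \tV(A) + n \eta M \cdot |A| \right) . \]
Since subsets of $A - i$ have at most $|A| - 1$ elements,
\[ F(A) ~\geq~ r_i + \frac{k}{k-1} \cdot \left( T_{q\theta} \tV(A-i) + n \eta M \cdot (|A|-1) \right) ~\geq~ r_i + T_{q\theta} F(A-i) . \]
Thus $F$ is a supersolution for $(r,q\theta)$. Moreover, $F([n]) = \frac{k+1}{k-1} \cdot M$, because $n^2 \eta = \frac1k$. Lemma~\ref{lem:average} now shows that
\[ M ~\geq~ \Big( \frac{k-1}{k+1} \Big)^2 \cdot V([n]) ~\geq~ \Big( 1 - \frac{4}{k+1} \Big) \cdot V([n]) ~\geq~ (1-\eps) \cdot V([n]) , \]
as claimed. \qed

\section{Concluding Remarks}

\paragraph{Faster schemes.} We have simplified the analysis, but have not improved the running time, which is dictated by the number of count vectors. In particular, this paper does not settle the question of \citet{Segev25} whether a polynomial-time approximation scheme exists.

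\paragraph{Other models.} Lemma~\ref{lem:average} relies on the rounding error being a thinning, which commutes with the true departures. Thinning does not commute with the arrival of new customers. It would be interesting to know whether another averaged function can serve the same purpose in models with arrivals.

\appendix
\section{Additional Proofs} \label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:basic}} \label{app:basic}

\paragraph{Part (a).} If $A \subseteq B$, then $B_x \cap A$ is distributed as $A_x$, so $T_x f$ is monotone. Next, $T_x f(A)$ depends only on the coordinates $x_i$ with $i \in A$. It is affine in each of them, with slope
\[ \ex{ f\big((A-i)_x \cup \{i\}\big) - f\big((A-i)_x\big) } ~\in~ [0, f([n])] . \]
Changing $y$ into $x$ one coordinate at a time gives the stated inequality. The bound $T_y f \leq f$ follows by comparing $y$ with the all-ones vector.

\paragraph{Part (b).} Clearly $V \geq 0 = V(\emptyset)$. We show that $V(A) \leq V(B)$ for $\emptyset \neq A \subseteq B$ by induction on $|B|$. Let $i$ attain the maximum in~\eqref{eq:bellman} for $A$, and let $C = (B-i)_q$. Then $|C| < |B|$, and $C \cap A$ is distributed as $(A-i)_q$, so
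\[ V(A) ~=~ r_i + \ex{V(C \cap A)} ~\leq~ r_i + \ex{V(C)} ~\leq~ V(B) . \]
Now let $F$ be a supersolution. Then $V(\emptyset) = 0 \leq F(\emptyset)$. For $A \neq \emptyset$ and the same choice of $i$, induction on $|A|$ gives $V(A) = r_i + T_q V(A-i) \leq r_i + T_q F(A-i) \leq F(A)$. \qed

\subsection{Proof of Lemma~\ref{lem:grid}} \label{app:grid}

The points $g_j$ decrease with $j$, and they satisfy $g_J \leq \eta$ and $g_{-J} = 1 - g_J \geq 1 - \eta$. So if $x < g_J$ or $x \geq g_{-J}$, rounding loses at most $\eta$. Otherwise, $g_{j+1} \leq x < g_j$ for some $-J \leq j < J$. The inequality $x < g_j$ means that $(1+\delta)^j < \frac{1-x}{x}$, and therefore
\[ \lfloor x \rfloor_\delta ~=~ g_{j+1} ~\geq~ \frac{1}{1 + (1+\delta) \frac{1-x}{x}} ~=~ \frac{x}{1 + \delta(1-x)} ~\geq~ x \cdot (1 - \delta(1-x)) , \]
which proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:easy}} \label{app:easy}

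We show by induction on $|A|$ that $\rev_\pol(t,A) \geq \tV(A)$ for all $t$. Both sides vanish when $A = \emptyset$. Otherwise, with $i = \pol(t,A)$,
\[ \rev_\pol(t,A) ~\geq~ r_i + T_q \tV(A-i) ~\geq~ \tilde r_i + T_{\tilde q} \tV(A-i) ~=~ \tV(A) . \]
The first step uses~\eqref{eq:policy} and the induction hypothesis. The second uses $r \geq \tilde r$, $q \geq \tilde q$, and Lemma~\ref{lem:basic}. The last holds by the choice of $i$. \qed

\end{document}
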